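\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\lcm}{lcm}

\title{On the Spectrum Problem for complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The spectrum problem for the complete bipartite graph $K_{p,q}$ asks for which $n>1$ the edges of $K_n$ can be partitioned into copies of $K_{p,q}$. It is necessary that $pq\mid\binom n2$, $\gcd(p,q)\mid n-1$ and $n\geq 2pq$. For general $p$ and $q$, the known solutions are those with $n\equiv 1\pmod{2pq}$ and those given by Wilson's asymptotic theorem. We show that, for all $p$ and $q$, the divisibility conditions are sufficient whenever $n\geq 24pq$. This is best possible apart from the value of the constant. For $p=q$ we solve the problem completely, by showing that the three necessary conditions are sufficient. For coprime $p,q\geq 2$ we lower the constant to $10$, and we construct a solution for every multiple of $2pq$ except $2pq$ itself, where none exists.
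\end{abstract}

Keywords: Graph Designs, Spectrum Problem, Complete Bipartite Graphs, Biclique Partitions, Wilson's Theorem.

\section{Introduction}

Our terminology for graphs and designs is standard; see \cite{Handbook}. We write $K_X$ for the complete graph on a set $X$, and $K_{X,Y}$ for the complete bipartite graph with parts $X$ and $Y$. When only the sizes matter we write $K_n$ and $K_{p,q}$. A {\em $G$-decomposition} of a graph is a partition of its edges into copies of $G$, and a $G$-decomposition of $K_n$ is a {\em $G$-design of order $n$}. The {\em spectrum problem} for $G$ is to find all orders for which a $G$-design exists; see \cite{ABB} for a survey.

This paper concerns the case $G=K_{p,q}$. We call $n$ {\em admissible} if
\[
pq \ \Big|\ \binom n2 \qquad\text{and}\qquad \gcd(p,q)\mid n-1 .
\]
Counting all the edges, and the edges at one vertex, shows that the order of a $K_{p,q}$-design is admissible. Also, Graham and Pollak \cite{GP} proved that $K_n$ cannot be decomposed into fewer than $n-1$ complete bipartite graphs. We therefore have the following necessary conditions.

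\begin{theorem}
\label{nec}
If a $K_{p,q}$-design of order $n>1$ exists, then $n$ is admissible and $n\geq 2pq$.
\end{theorem}

For stars these conditions are sufficient.

\begin{theorem}[\cite{Tarsi,Yamamoto}]
\label{stars}
There is a $K_{1,q}$-design of every admissible order $n\geq 2q$.
\end{theorem}

For general $p$ and $q$, Rosa's labelling of $K_{p,q}$ settles one residue class.

\begin{theorem}[\cite{Rosa}]
\label{rosa}
There is a $K_{p,q}$-design of every order $n\equiv 1\pmod{2pq}$.
\end{theorem}

In the other direction, de Caen and Hoffman showed that only stars attain the bound in Theorem~\ref{nec}.

\begin{theorem}[\cite{dCH}]
\label{dch}
If $p,q\geq 2$, then there is no $K_{p,q}$-design of order $2pq$.
\end{theorem}

Theorem~\ref{rosa} gives the whole spectrum when there is no other admissible residue class, for example when $p=q$ is even. The spectrum is also known for $K_{2,3}$ \cite{BHRS} and for $K_{3,3}$ \cite{GB}. Designs in which all vertices lie in equally many copies of $K_{p,q}$ were studied by Huang and Rosa \cite{HR}, and $K_{p,q}$-decompositions of complete bipartite and multipartite graphs are considered in \cite{HL,Ushio}. For the remaining residue classes, the general result available is Wilson's theorem \cite{Wilson}, which gives a design of every sufficiently large admissible order. We know of no earlier bound on ``sufficiently large'' which is polynomial in $p$ and $q$.

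Our main result is that a bound linear in the number of edges suffices.

\begin{theorem}
\label{main}
Let $p$ and $q$ be positive integers and let $n\geq 24pq$. There is a $K_{p,q}$-design of order $n$ if and only if $n$ is admissible.
\end{theorem}

When $p$ and $q$ are coprime the order $2pq$ is admissible, so by Theorem~\ref{dch} the constant $24$ cannot be replaced by $2$. We obtain more precise results in two cases. The first is a complete solution of the spectrum problem for regular complete bipartite graphs. Its new part is the existence of the designs of even order for odd $p\geq 5$.

\begin{theorem}
\label{equal}
Let $p\geq 2$ and $n>1$. There is a $K_{p,p}$-design of order $n$ if and only if
\begin{itemize}
\item $p$ is even and $n\equiv 1\pmod{2p^2}$, or
\item $p$ is odd, $n\equiv 1\pmod{p^2}$ and $n\neq p^2+1$.
\end{itemize}
\end{theorem}

The second shows that, for coprime $p$ and $q$, the order excluded by de Caen and Hoffman is the only exception in its residue class.

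\begin{theorem}
\label{coprime}
Let $p,q\geq 2$ be coprime.
\begin{enumerate}
\item If $n$ is a positive multiple of $2pq$, then there is a $K_{p,q}$-design of order $n$ if and only if $n\neq 2pq$.
\item There is a $K_{p,q}$-design of every admissible order $n\geq 10pq$.
\end{enumerate}
\end{theorem}

The three proofs follow one plan. We decompose a complete subgraph into stars, mostly by differences, and then use outside vertices to complete these stars to copies of $K_{p,q}$. Reserving edges to take up a leftover is the idea behind absorption \cite{BKLO}; here the absorbing edges are given explicitly, and only $O(pq)$ outside vertices are needed. Section~\ref{Section prelim} sets up the method. Theorems~\ref{equal} and \ref{coprime} are proved in Section~\ref{Section special}, and Theorem~\ref{main} in Section~\ref{Section main}.

\section{Preliminaries}
\label{Section prelim}

In view of Theorem~\ref{stars}, we assume from now on that $p,q\geq 2$. We put
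\[
d=\gcd(p,q),\qquad r=q/d,\qquad L=\lcm(p,q)=pr .
\]
A graph is {\em decomposable} if it has a $K_{p,q}$-decomposition. We write $[a,b]$ for $\{a,a+1,\ldots,b\}$. We begin with two standard observations.

\begin{lemma}
\label{bip}
The graph $K_{X,Y}$ is decomposable in each of the following cases:
\begin{enumerate}
\item $p$ divides $|X|$ and $q$ divides $|Y|$;
\item $L$ divides $|X|$, and $|Y|=ap+bq$ for some integers $a,b\geq 0$.
\end{enumerate}
Every multiple of $d$ which is at least $d(p/d-1)(q/d-1)$, and so every one which is at least $L$, has the form $ap+bq$ with $a,b\geq 0$.
\end{lemma}
\begin{proof}
In the first case, split $X$ into $p$-sets and $Y$ into $q$-sets. In the second, split $Y$ into sets of sizes $ap$ and $bq$ and apply the first case to each. The last statement is Sylvester's theorem for the coprime integers $p/d$ and $q/d$.
\end{proof}

\begin{lemma}
\label{add}
If there is a $K_{p,q}$-design of order $n$, then there is one of order $n+2pq$.
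\end{lemma}
\begin{proof}
The graph $K_{n+2pq}$ is an edge-disjoint union of $K_n$, $K_{2pq+1}$ and $K_{2pq,n-1}$. Counting the edges at a vertex of the given design shows that $n-1=ap+bq$ with $a,b\geq 0$. Now apply Theorem~\ref{rosa} and Lemma~\ref{bip}.
\end{proof}

\subsection{Stars and Tilings}

We work with finite formal sums $f=\sum_P c_P\gen P$, where the $P$ are $p$-sets of vertices and the $c_P$ are integers. Congruences between such sums are taken coefficient by coefficient. We put
\[
\#f=\sum_P c_P,\qquad \deg_f(x)=\sum_{P\ni x}c_P .
\]

\begin{defn}
A {\em $p$-star} is a copy of $K_{1,p}$. The {\em leaf sum} of a family of $p$-stars is the sum of $\gen P$ over their leaf sets $P$, counted with multiplicity. A {\em tiling} of a set $T$ is a sum $\gen{P_1}+\cdots+\gen{P_k}$, where the $p$-sets $P_1,\ldots,P_k$ partition $T$. The empty set has the tiling $0$.
\end{defn}

We say that a vertex $w\notin T$ {\em uses} a tiling $\tau$ of $T$ if the edges from $w$ to $T$ are split into $p$-stars with centre $w$ and leaf sum $\tau$. If $f$ is the leaf sum of a decomposition of $K_m$ into $p$-stars, then counting the edges at a vertex $x$ gives
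\begin{equation}
\label{degree}
\deg_f(x)\equiv m-1\pmod p .
\end{equation}

\begin{lemma}
\label{group}
An edge-disjoint union of $p$-stars whose leaf sum is $0$ modulo $q$ is decomposable. The same holds with $p$ and $q$ interchanged.
\end{lemma}
\begin{proof}
Any $q$ edge-disjoint $p$-stars with the same leaf set form a $K_{p,q}$.
\end{proof}

\begin{lemma}
\label{circulant}
Let $v=2p\alpha+1$ with $\alpha\geq 1$, and let $V=[0,v-1]$ and $I=[0,p-1]$. Then $K_V$ has a decomposition into $p$-stars with leaf sum
\[
\alpha\Big(\gen I+\sum_{z\in I}\omega_z\Big),
\]
where $\omega_z$ is a tiling of $V\setminus\{z\}$. Every vertex has degree $p\alpha$ in this sum.
\end{lemma}
\begin{proof}
We work modulo $v$ and put $I_i=[i,i+p-1]$. At each vertex $i$ take the stars with leaf sets $I_{i+1+jp}$, $0\leq j<\alpha$. These cover the differences $1,\ldots,(v-1)/2$, so the stars decompose $K_V$, and their leaf sum is $\alpha\sum_{i\in V}\gen{I_i}$. For $z\in I$ let $\omega_z=\sum_{j=0}^{2\alpha-1}\gen{I_{z+1+jp}}$. This is a tiling of $V\setminus\{z\}$, and each $I_i$ with $i\neq 0$ occurs in exactly one $\omega_z$.
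\end{proof}

To correct degrees we use McNaughton's wrap-around rule \cite{McN}.

\begin{lemma}[\cite{McN}]
\label{wrap}
Suppose that finitely many items have weights in $[0,r-1]$, with total $kr$. Then there are $k$-sets of items $T_1,\ldots,T_r$ such that each item of weight $y$ lies in exactly $y$ of them, and $\sum_{j=2}^r|T_j\setminus T_{j-1}|$ is at most the number of items.
\end{lemma}
\begin{proof}
Fill a $k\times r$ matrix row by row, writing each item as many times in succession as its weight. Each item then lies in distinct, cyclically consecutive columns. Let $T_j$ be the set of entries of column $j$. An item belongs to $T_j\setminus T_{j-1}$ for at most one $j$.
\end{proof}

\subsection{Trades}

\begin{defn}
A {\em trade in $Y$} is the difference of two tilings of the same subset of $Y$. A formal sum $f$ is {\em null} if $\#f$ and all the degrees $\deg_f(x)$ are divisible by $q$.
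\end{defn}

Any multiple of a trade can be cancelled, modulo $q$, by $q$ outside vertices.

\begin{lemma}
\label{absorb}
Let $Q\subseteq X$, where $q$ divides $|Q|$ and $p$ divides $|X\setminus Q|$. Suppose that $f$ is congruent modulo $q$ to an integer combination of at most $cp$ trades in $X\setminus Q$, where $c$ is a positive integer. If $W$ is a set of $cpq$ vertices outside $X$, then $K_{X,W}$ is an edge-disjoint union of copies of $K_{p,q}$ and of $p$-stars whose leaf sum is $-f$ modulo $q$.
\end{lemma}
\begin{proof}
The graph $K_{Q,W}$ is decomposable by Lemma~\ref{bip}. Adding zero terms if necessary, write $f\equiv\sum_{i=1}^{cp}c_i(\tau_i-\tau_i')\pmod q$, where $0\leq c_i<q$ and $\tau_i,\tau_i'$ are tilings of $T_i\subseteq X\setminus Q$. Let $\sigma_i$ be a tiling of $X\setminus(Q\cup T_i)$. Split $W$ into $cp$ sets of size $q$. In the $i$th set, let $c_i$ vertices use $\tau_i'+\sigma_i$ and let the others use $\tau_i+\sigma_i$. Their stars have leaf sum $-c_i(\tau_i-\tau_i')$ modulo $q$.
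\end{proof}

The generation of null designs by small trades is classical \cite{GJ}. What we need is a bound on the number of trades.

\begin{defn}
Fix a set $Z$ and a family of pairwise disjoint $p$-sets outside $Z$, called {\em blocks}. A set $T$ is {\em aligned} if $p$ divides $|T|$ and $T\setminus Z$ is a union of blocks. A {\em step} is a difference $\tau'-\tau$, where $\tau$ and $\tau'$ are any tilings of aligned sets $T$ and $T'$ such that
\[
|T\cap Z|\leq|T'\cap Z|\qquad\text{and}\qquad T\cap Z\neq T'\cap Z .
\]
Its {\em length} is the positive integer $|(T'\setminus T)\cap Z|$. We allow $T=\emptyset$, and we also regard $0$ as a step of length $0$.
\end{defn}

The tilings in a step need not respect the blocks, and the vertices outside $Z$ do not contribute to its length.

\begin{lemma}
\label{steps}
Let $Y$ be the union of $Z$ and the blocks, and let $R$ and $P_0$ be disjoint sets outside $Y$ of sizes $p-1$ and $p$. Suppose that $f$ is null, and is congruent modulo $q$ to an integer combination of blocks and of steps whose lengths add up to $\ell$. Then $f$ is congruent modulo $q$ to an integer combination of at most $\ell$ trades in $Y\cup R\cup P_0$.
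\end{lemma}
\begin{proof}
Enlarge $Z$ by adding $P_0$ to it; this does not affect the given steps. For $x\in Z$ put $e_x=\gen{R\cup\{x\}}$, and let $\theta=\sum_{x\in P_0}e_x-\gen{P_0}$. For a tiling $\tau$ of an aligned set $T$ define
\[
E(\tau)=\tau-\sum_{B\subseteq T}\gen B-\sum_{x\in T\cap Z}e_x+\frac{|T\cap Z|}{p}\,\theta ,
\]
where $B$ runs over blocks. This has two properties.
\begin{enumerate}
\item If $T\cap P_0=\emptyset$, then $E(\tau+\gen{P_0})=E(\tau)$.
\item Suppose that $\tau'$ is a tiling of an aligned set $T'$, and that $T'\cap Z$ is obtained from $T\cap Z$ by replacing one vertex $a$ with a new vertex $b$. Then
\[
E(\tau')-E(\tau)=\Big(\tau'+e_a+\sum_{B\subseteq T\setminus T'}\gen B\Big)-\Big(\tau+e_b+\sum_{B\subseteq T'\setminus T}\gen B\Big).
\]
Both brackets are tilings of $T\cup T'\cup R$, so this is a trade.
\end{enumerate}

Let $\tau'-\tau$ be one of the given steps, of length $t\geq 1$, and write $|T'\cap Z|-|T\cap Z|=jp$. We pass from $T$ to $T'$ as follows. First replace the $t-jp$ vertices of $(T\setminus T')\cap Z$, one at a time, with vertices of $(T'\setminus T)\cap Z$. Then, $j$ times over, adjoin $P_0$ and replace its vertices, one at a time, with further vertices of $(T'\setminus T)\cap Z$. When $P_0$ is adjoined we add $\gen{P_0}$ to the current tiling. After each replacement but the last we choose any tiling. At the last replacement we also change the blocks to those of $T'$, and choose $\tau'$. There are $t$ replacements, so by the two properties $E(\tau')-E(\tau)$ is a sum of $t$ trades.

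We may assume that $f=\sum_Bc_B\gen B+\sum_ic_i(\tau_i'-\tau_i)$, where the second sum is over the given non-zero steps. Then $\deg_f$ takes a constant value $b_B$ on each block $B$, and the definition of $E$ gives
\[
f-\sum_ic_i\big(E(\tau_i')-E(\tau_i)\big)
=\sum_Bb_B\gen B+\sum_{x\in Z}\deg_f(x)\,e_x-\Big(\#f-\sum_Bb_B\Big)\theta .
\]
The right side is $0$ modulo $q$, because $f$ is null.
\end{proof}

\section{Equal or Coprime Part Sizes}
\label{Section special}

In the two cases of this section we can write down directly what the outside vertices do.

\subsection{Case $p=q$}

A {\em near-tiling} of $U$ {\em missing} $z\in U$ is a tiling of $U\setminus\{z\}$.

\begin{lemma}
\label{near}
Let $|U|\equiv 1\pmod p$, and let $f$ be the leaf sum of a decomposition of $K_U$ into $p$-stars. If there is a list of $2p^2$ near-tilings of $U$ whose sum is $-f$ modulo $p$, then there is a $K_{p,p}$-design of order $|U|+2p^2$.
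\end{lemma}
\begin{proof}
Let $m_z$ be the number of near-tilings in the list which miss $z$. Taking degrees at $z$ gives $\deg_f(z)+2p^2-m_z\equiv 0\pmod p$, so $p\mid m_z$ by (\ref{degree}). Hence the list splits into $2p$ groups of size $p$, such that the members of a group all miss the same vertex.

Let $W$ be a set of $2p^2$ new vertices, and take a $K_{p,p}$-design on $W\cup\{\infty\}$ from Theorem~\ref{rosa}. The vertex $\infty$ lies in $2p$ copies of $K_{p,p}$, and its neighbourhoods in these copies partition $W$ into $p$-sets. Match these copies with the groups. If a copy is matched with a group missing $z$, then replace $\infty$ with $z$ in that copy, and let the $p$ neighbours of $z$ in the copy use the $p$ near-tilings of the group, one each. This covers every edge of $K_W$ and $K_{U,W}$ exactly once. The new stars and those of $K_U$ together have leaf sum $0$ modulo $p$, so Lemma~\ref{group} applies.
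\end{proof}

\begin{lemma}
\label{3p2}
If $p\geq 3$ is odd, then there is a $K_{p,p}$-design of order $3p^2+1$.
\end{lemma}
\begin{proof}
Write $p=2k+1$; all congruences in this proof are modulo $p$. Let $U$ be the disjoint union of $V=[0,2pk]$ and $S=\{x_i\mid i\in\Z_p\}$, so that $|U|=p^2+1$. Put $H_i=\{x_{i+1},\ldots,x_{i+k}\}$, and note that $H_i$ and $H_{i+k}$ partition $S\setminus\{x_i\}$. In $V$ take the sets
\[
G=[0,k-1],\qquad F'=[k,2k],\qquad F=[2k+1,3k+1],
\]
so that $I=[0,p-1]=F'\cup G$. We decompose $K_U$ into the following $p$-stars:
\begin{itemize}
\item on $V$, the stars of Lemma~\ref{circulant}, with $\alpha=k$;
\item at $x_i$, for $i\in[0,k-1]\cup\{2k\}$, stars with leaf sets $F\cup H_i$ and $I$;
\item at $x_i$, for $i\in[k,2k-1]$, stars with leaf sets $F'\cup H_i$ and $F\cup G$;
\item at each vertex of $V\setminus(F\cup F'\cup G)$, a star with leaf set $S$.
\end{itemize}
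The first two items contribute $k\gen I$ and $(k+1)\gen I$, which cancel modulo $p$. There are $2pk-3k-1\equiv-k$ stars in the last item. So, with $N=F\cup H_{2k}$ and $P_1=F\cup G$, the leaf sum is
\[
f\equiv k\sum_{z\in I}\omega_z-k\gen S+\sum_{i=0}^{k-1}\big(\gen{F\cup H_i}+\gen{F'\cup H_{i+k}}\big)+\gen N+k\gen{P_1}.
\]

Choose a $p$-set $P_2$ with $F\subset P_2\subset F\cup F'$, and a tiling $\sigma$ of $V\setminus(F\cup F')$, which has $p(2k-1)$ vertices. For $z\in I$ and $i\in[0,k-1]$ we have the near-tilings
\[
\lambda_z=\omega_z+\gen S,\qquad
\mu_i=\gen{F\cup H_i}+\gen{F'\cup H_{i+k}}+\sigma,\qquad
\nu=\gen S+\gen{P_2}+\sigma .
\]
Start a list with $k+1$ copies of each $\lambda_z$, $2k$ copies of each $\mu_i$, and $k$ copies of $\nu$. It has $(k+1)p+2k^2+k=p^2$ members, and $\sigma$ is used $2k^2+k\equiv 0$ times. Adding these members to $f$ leaves
\[
\gen N+k\gen{P_1}+k\gen{P_2}\equiv k\big(\gen{P_1}-\gen N\big)+k\big(\gen{P_2}-\gen N\big).
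\]
Each of $P_1$ and $P_2$ is obtained from $N$ by replacing $k$ vertices. Hence the right side is a sum of $2k$ terms $k(\gen P-\gen{P'})$ with $|P\cup P'|=p+1$. For each such term choose a tiling $\rho$ of $U\setminus(P\cup P')$, and add to the list $k+1$ copies of the near-tiling $\gen P+\rho$ and $k$ copies of $\gen{P'}+\rho$. These cancel the term modulo $p$.

The list now has $p^2+2kp=2p^2-p$ members, and its sum is $-f$ modulo $p$. Add $p$ further copies of $\nu$ and apply Lemma~\ref{near}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
An admissible $n$ is congruent to $1$ modulo $p$, so it is coprime to $p$, and it is odd if $p$ is even. Since $2p^2\mid n(n-1)$, the stated congruences are necessary, and $n=p^2+1$ is excluded by Theorem~\ref{nec}. The orders $n\equiv 1\pmod{2p^2}$ are given by Theorem~\ref{rosa}. The remaining orders are given by Lemmas~\ref{3p2} and \ref{add}.
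\end{proof}

\subsection{Case $\gcd(p,q)=1$}

Here we use both $p$-stars and $q$-stars. The {\em $\ell$-arc} of $\Z_u$ {\em starting at} $t$ is the set $[t,t+\ell-1]$, taken modulo $u$. Given $u\geq pq$, we put
\[
g=\gcd(p,u),\qquad h=\gcd(q,u),\qquad p'=p/g,\qquad q'=q/h .
\]
The integers $\ell\in[0,u]$ with $p\mid\ell$ and $q\mid u-\ell$ form an arithmetic progression $\Lambda$ with difference $pq$. Its least and greatest terms satisfy $\ell_-<pq$ and $\ell_+>u-pq$.

\begin{lemma}
\label{spiral}
Let $p$ and $q$ be coprime and let $u\geq pq$. Let $a,b$ be positive integers, and suppose that $x=ap'$ and $y=bq'$ satisfy
\begin{equation}
\label{ratio}
(x+y)\ell_-\leq xu\leq(x+y)\ell_+ .
\end{equation}
Then for any $i\in\Z_g$ and $j\in\Z_h$ there are $x+y$ partitions of $\Z_u$ into $p$-arcs and $q$-arcs in which each $p$-arc with starting point congruent to $i$ modulo $g$ occurs $a$ times, each $q$-arc with starting point congruent to $j$ modulo $h$ occurs $b$ times, and no other arc occurs.
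\end{lemma}
\begin{proof}
We have $xu=a\lcm(p,u)$ and $yu=b\lcm(q,u)$. Thus $xu\equiv(x+y)\ell_-$ both modulo $p$ and modulo $q$. By (\ref{ratio}) we can therefore write $xu=\ell_1+\cdots+\ell_{x+y}$ with every $\ell_k\in\Lambda$. Choose $t_0$ congruent to $i$ modulo $g$ and to $j$ modulo $h$, and put $t_k=t_{k-1}+\ell_k$. For the $k$th partition, cut the $\ell_k$-arc starting at $t_{k-1}$ into consecutive $p$-arcs, and cut the $(u-\ell_k)$-arc starting at $t_k$ into consecutive $q$-arcs.

Taken in increasing order of $k$, the $p$-arcs follow one another around $\Z_u$, starting at $t_0$, for a total length of $a\lcm(p,u)$. So their starting points run $a$ times through $t_0+g\Z_u$. Taken in decreasing order of $k$, the $q$-arcs follow one another in the same way, starting at $t_{x+y}\equiv t_0\pmod u$, for a total length of $yu=b\lcm(q,u)$. So their starting points run $b$ times through $t_0+h\Z_u$.
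\end{proof}

\begin{proof}[Proof of Theorem~\ref{coprime}]
In both parts the vertex set is a disjoint union $U\cup W$, where $U=\Z_u$ with $u\geq 2pq-1$ odd, and $K_W$ is decomposable. By Lemma~\ref{bip} we can write $(u-1)/2=p\alpha+q\beta$ with $\alpha,\beta\geq 0$. Split the edges from each $t\in U$ to $t+1,\ldots,t+(u-1)/2$, in this order, into $\alpha$ $p$-stars followed by $\beta$ $q$-stars. In this decomposition of $K_U$ every $p$-arc is a leaf set $\alpha$ times, and every $q$-arc $\beta$ times. Each partition from Lemma~\ref{spiral} will be assigned to its own vertex of $W$, and splits the edges from that vertex to $U$ into stars.

1. By Theorem~\ref{dch} and Lemma~\ref{add}, it is enough to treat $n=4pq$. Take $u=2pq-1$ and $|W|=2pq+1$, so that $g=h=1$ and $p\alpha+q\beta=pq-1$. By symmetry we may assume that $p\alpha\leq q\beta$. Put $a=q-\alpha$ and $b=2p-\beta$. Then
\[
x=pq-p\alpha=q\beta+1,\qquad x+y=2pq+1=u+2 .
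\]
Both $p\alpha$ and $p\alpha+pq$ lie in $\Lambda$, and
\[
(u+2)p\alpha\leq(p\alpha+1)u\leq xu\leq pqu\leq(u+2)(p\alpha+pq).
\]
Hence (\ref{ratio}) holds, and Lemma~\ref{spiral} gives one partition for each vertex of $W$. Every $p$-arc is now a leaf set $q$ times, and every $q$-arc $2p$ times. The result follows from Lemma~\ref{group}.

2. By the first part we may assume that $n>10pq$. Choose $w=|W|\in\{6pq,6pq+1\}$ so that $u=n-w$ is odd. Then $u>4pq$, and $K_W$ is decomposable by the first part or by Theorem~\ref{rosa}. Since $pq$ divides $\binom n2-\binom w2=u(w+p\alpha+q\beta)$, the number $w+p\alpha+q\beta$ is divisible by $p'q'$.

Choose $A\in[q,2q-1]$ and $B\in[p,2p-1]$ with $q\mid A+\alpha$ and $p\mid B+\beta$. Then $w-pA-qB$ is a multiple of $p'q'$ and exceeds $2pq=2p'q'gh$. As $g$ and $h$ are coprime, we can write
\[
w-pA-qB=p'q'(hk_1+gk_2+ghk_3),
\]
where $0\leq k_1<g$, $0\leq k_2<h$ and $k_3\geq 0$. Put $A_i=A+q$ for $k_1$ elements $i\in\Z_g$, and $A_i=A$ for the others. Put $B_j=B+p$ for $k_2$ elements $j\in\Z_h$, and $B_j=B$ for the others. Since $hq'\leq A_i\leq 3hq'$ and $gp'\leq B_j\leq 3gp'$, there are $g\times h$ integer matrices $(a_{ij})$ and $(b_{ij})$ with
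\[
\sum_ja_{ij}=A_i,\quad q'\leq a_{ij}\leq 3q',\qquad \sum_ib_{ij}=B_j,\quad p'\leq b_{ij}\leq 3p' .
\]

Apply Lemma~\ref{spiral} to each pair $(i,j)$, with $a=a_{ij}$ and $b=b_{ij}$. Both $x$ and $y$ lie in $[p'q',3p'q']$, so $1/4\leq x/(x+y)\leq 3/4$. As $\ell_-<u/4$ and $\ell_+>3u/4$, condition (\ref{ratio}) holds. The total number of partitions is
\[
p'(gA+k_1q)+q'(hB+k_2p)=w-pqk_3 .
\]
Each $p$-arc is now a leaf set $\alpha+A_i\equiv 0\pmod q$ times for some $i$, and each $q$-arc $\beta+B_j\equiv 0\pmod p$ times for some $j$, so Lemma~\ref{group} applies. The edges between $U$ and the remaining $pqk_3$ vertices of $W$ are covered by Lemma~\ref{bip}.
\end{proof}

\section{Main Theorem}
\label{Section main}

We first find a star decomposition of $K_m$ whose leaf sum is described by steps of total length $O(p)$, however large $m$ is.

\begin{lemma}
\label{start}
Let $M$ be a set of size $m>3p$, where $p\mid\binom m2$. Then $M$ can be partitioned into a set $Z_0$, with $|Z_0|\leq 5p$, and blocks of size $p$, and $K_M$ can be decomposed into $p$-stars with leaf sum $f_0$, so that:
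\begin{enumerate}
\item $\deg_{f_0}$ is constant on $M\setminus Z_0$;
\item taking $Z=Z_0$, there is a list of steps of total length at most $13p$ of which $f_0$ is an integer combination, and one of these steps is $\gen I$ for a $p$-set $I\subseteq Z_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $s\in[p,3p-1]$ with $s\equiv m-1\pmod{2p}$. Then $p\mid\binom{s+1}2$, and $v=m-s$ equals $2p\alpha+1$ for some $\alpha\geq 1$. Let $M$ be the disjoint union of $V=[0,v-1]$ and $S=\{x_0,\ldots,x_{s-1}\}$, with subscripts taken modulo $s$. Put $Z_0=[0,2p]\cup S$, so that $|Z_0|\leq 5p$, and split $V\setminus[0,2p]$ into blocks. Decompose $K_V$ by Lemma~\ref{circulant}, and take $I$ and the $\omega_z$ from that lemma.

We now orient the remaining edges. For $i\in[0,s-1]$ let
\[
h_i=\begin{cases}(s-1)/2&\text{if $s$ is odd},\\ s/2&\text{if $s$ is even and $i<s/2$},\\ s/2-1&\text{if $s$ is even and $i\geq s/2$},\end{cases}
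\]
and orient $K_S$ by directing edges from $x_i$ to $x_{i+1},\ldots,x_{i+h_i}$. Put $\varepsilon=0$ if $s<2p$ and $\varepsilon=1$ otherwise, and let
\[
a=\frac1p\binom{s+1}2-\varepsilon s=\frac{s(s+1-2\varepsilon p)}{2p}.
\]
This is a positive integer, with $a\leq s<2p$ if $\varepsilon=0$, and $a\leq s/2<2p$ if $\varepsilon=1$. For each vertex $j\in[0,a-1]$ of $V$, direct edges from $j$ to the $p$-set $J_j=\{x_{jp},\ldots,x_{jp+p-1}\}$. Direct all other edges between $S$ and $V$ towards $V$.

The sets $J_j$ list the vertices $x_0,x_1,\ldots,x_{ap-1}$ in order, and $ap=s((s+1)/2-\varepsilon p)$. So $x_i$ lies in $J_j$ for exactly $h_i+1-\varepsilon p$ values of $j$. Let $T_i$ be the set of out-neighbours of $x_i$. It contains every block, and
\[
|T_i\cap Z_0|=h_i+(2p+1)-(h_i+1-\varepsilon p)=(2+\varepsilon)p .
\]
Thus $T_i$ is aligned. Let $x_i$ use any tiling $\sigma_i$ of $T_i$. We have decomposed $K_M$ into $p$-stars with leaf sum
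\[
f_0=\alpha\Big(\gen I+\sum_{z\in I}\omega_z\Big)+\sum_{j=0}^{a-1}\gen{J_j}+\sum_{i=0}^{s-1}\sigma_i ,
\]
and $\deg_{f_0}$ equals $p\alpha+s$ on $M\setminus Z_0$. The sum $f_0$ is an integer combination of the following steps.
\begin{itemize}
\item The steps $\gen I$ and $\omega_0-\gen I$, of lengths $p$ and $p+1$, and the steps $\omega_z-\omega_{z-1}$, $z\in[1,p-1]$, of length $1$. Their total length is $3p$.
\item With $S_i=\{x_i,\ldots,x_{i+p-1}\}$, the steps $\gen{S_0}$ and $\gen{S_i}-\gen{S_{i-1}}$, $i\in[1,s-1]$. Their total length is less than $p+s$, and each $J_j$ is one of the $S_i$.
\item The step $\sigma_0-\omega_0$. Since $x_0\in J_0$, the vertex $0$ is not in $T_0$, so this step has length $h_0\leq s/2$.
\item The steps $\sigma_i-\sigma_{i-1}$, $i\in[1,s-1]$; note that $x_i\in T_{i-1}\setminus T_i$. Each set $T_i\setminus T_{i-1}$ contains at most one vertex of $S$. Its other vertices lie in $[0,a-1]$, and each $j\in[0,a-1]$ occurs in this way for at most one $i$, because $J_j$ is a cyclic interval of $S$. So their total length is less than $s+a$.
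\end{itemize}
The lengths add up to less than $4p+5s/2+a$. This is less than $11p$ if $\varepsilon=0$, and less than $13p$ if $\varepsilon=1$.
\end{proof}

It remains to make the leaf sum null, and then to absorb it.

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is part of Theorem~\ref{nec}. Let $n\geq 24pq$ be admissible, and assume that $2\leq p\leq q$. Partition the vertex set into sets $M$, $D$, $W_1$ and $W_2$, where
\[
|M|=m=n-22pq,\qquad |D|=|W_1|=2pq,\qquad |W_2|=18pq .
\]
Then $m$ is admissible and $m\geq 2pq>3p$. Fix $o\in M$ and $\infty\in D$, and put $X=(M\cup D)\setminus\{\infty\}$. Note that $d$ divides $|X|$. The complete graphs on $D\cup\{o\}$ and on $W_1\cup W_2\cup\{\infty\}$ are decomposable by Theorem~\ref{rosa}, and $K_{D,M\setminus\{o\}}$ is decomposable by Lemma~\ref{bip}. The edges still to be covered are those of $K_M$, $K_{X,W_1}$ and $K_{X,W_2}$.

\medskip\noindent
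{\em The edges of $K_M$.}
Apply Lemma~\ref{start} to obtain $Z_0$, $I$, the blocks and $f_0$. We have $\#f_0=\binom m2/p\equiv 0\pmod q$. By (\ref{degree}), every $\deg_{f_0}(x)$ is a multiple of $d$. So for each $x\in M$ there is a unique $y(x)\in[0,r-1]$ with
\begin{equation}
\label{weights}
\deg_{f_0}(x)+p\,y(x)\equiv 0\pmod q .
\end{equation}
The degrees add up to $p\,\#f_0$, so summing (\ref{weights}) over $M$ shows that $r$ divides $\sum_{x\in M}y(x)$. The function $y$ has a constant value $y_B$ on each block $B$. Choose $y_I\in[0,r-1]$ so that $r$ divides $y_I+\sum_By_B$. For $x\in Z_0$ define $y'(x)\in[0,r-1]$ by
\[
y'(x)\equiv y(x)-y_I\pmod r\ \text{ if }x\in I,\qquad y'(x)=y(x)\ \text{ if }x\notin I .
\]
Then
\[
\sum_{x\in Z_0}y'(x)\equiv\sum_{x\in M}y(x)-p\Big(y_I+\sum_By_B\Big)\equiv 0\pmod r .
\]

\medskip\noindent
{\em The edges of $K_{X,W_1}$.}
In $D\setminus\{\infty\}$ choose a $(p-1)$-set $C$ and $p$-sets $F_1,\ldots,F_{r-1}$, all disjoint. We use the following construction twice.

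Let $\tau_1,\ldots,\tau_r$ be tilings of subsets of $M\cup C$, all of the same size $t$. Since $d$ divides $|X|-t$, there is a $k\in[0,r-1]$ with $t+kp\equiv|X|\pmod q$. For each $j$, take $p$ unused vertices of $W_1$ and let each of them use $\tau_j+\gen{F_1}+\cdots+\gen{F_k}$. The other edges from these $p$ vertices to $X$ form a $K_{p,|X|-t-kp}$, which is decomposable. This deals with $pr=L$ vertices of $W_1$. Since $q\mid L$, the leaf sum of the stars produced is congruent to $p(\tau_1+\cdots+\tau_r)$ modulo $q$, and $\#\big(p(\tau_1+\cdots+\tau_r)\big)=L\,\#\tau_1\equiv 0\pmod q$.

First apply Lemma~\ref{wrap} with the blocks and $I$ as items, and with weights $y_B$ and $y_I$. These items are disjoint $p$-sets, so we get $r$ tilings of sets of equal size. Modulo $q$, the construction gives the leaf sum
\[
f_1=p\Big(y_I\gen I+\sum_By_B\gen B\Big).
\]

Next apply Lemma~\ref{wrap} with the vertices of $Z_0$ as items, and with weights $y'(x)$. This gives $r$ subsets of $Z_0$ of equal size. Add the same subset of $C$ to each of them, so that their size becomes a multiple of $p$, and choose tilings $\tau_1,\ldots,\tau_r$ of the resulting sets, giving equal sets equal tilings. Modulo $q$, the construction gives the leaf sum
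\[
f_2=p\sum_{j=1}^r\tau_j\equiv p\sum_{j=2}^r(\tau_j-\tau_1)\pmod q .
\]
Put $Z=Z_0\cup C$. With respect to $Z$, the last expression is an integer combination of the steps $\tau_j-\tau_{j-1}$, $j\in[2,r]$. By Lemma~\ref{wrap} their total length is at most $|Z_0|\leq 5p$.

The edges between $X$ and the remaining $2pq-2L$ vertices of $W_1$ form a decomposable graph by Lemma~\ref{bip}.

\medskip\noindent
{\em The edges of $K_{X,W_2}$.}
The stars chosen so far have leaf sum congruent to $f=f_0+f_1+f_2$ modulo $q$. We have seen that each $\#f_i$ is a multiple of $q$. For $x\in M$ we have $\deg_{f_1+f_2}(x)\equiv p\,y(x)\pmod q$, so $q\mid\deg_f(x)$ by (\ref{weights}). Every other vertex has degree $0$ or $L$ in $f$. Hence $f$ is null.

The steps of Lemma~\ref{start}, which include $\gen I$, keep their lengths when $Z_0$ is enlarged to $Z$. So $f$ is congruent modulo $q$ to an integer combination of blocks and of steps of total length at most $13p+5p=18p$.

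Since $d$ divides $|X|$, there is a $b\in[0,p-1]$ with $bq\equiv|X|\pmod p$. Choose disjoint sets $R$, $P_0$ and $Q$ in $D\setminus(C\cup\{\infty\})$ of sizes $p-1$, $p$ and $bq$; they are allowed to meet the sets $F_i$. There is room for them, because
\[
2(p-1)+p+(p-1)q\leq pq+2p-2\leq 2pq-1 .
\]
By Lemma~\ref{steps}, $f$ is congruent modulo $q$ to an integer combination of at most $18p$ trades in $X\setminus Q$. By Lemma~\ref{absorb}, $K_{X,W_2}$ splits into copies of $K_{p,q}$ and $p$-stars with leaf sum $-f$ modulo $q$. All edges are now covered, and the leaf sum of all the stars is $0$ modulo $q$. Lemma~\ref{group} completes the proof.
\end{proof}

\section{Conclusion}

Theorem~\ref{equal} determines the spectrum of $K_{p,p}$ for every $p$, and Theorem~\ref{main} shows that Wilson's theorem holds for every complete bipartite graph from an order linear in its number of edges. For $p\neq q$ we have not determined the whole spectrum. The orders left undecided lie strictly between $2pq$ and $24pq$, so there are at most eleven in each admissible residue class modulo $2pq$, and at most four when $p$ and $q$ are coprime.

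We have not tried to optimize the constants. However, the orders just above $2pq$ seem to need a different method, since there the number of copies of $K_{p,q}$ is close to the Graham--Pollak bound. It would be interesting to know whether there is any admissible order $n>2pq$ for which no $K_{p,q}$-design exists. One may also ask for linear bounds for decompositions of complete multigraphs, and for resolvable $K_{p,q}$-designs.

\end{document}
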